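\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[On the structure of weakly product recurrent points]
{On the structure of weakly product recurrent points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the orbit closure of a weakly product recurrent point is, up to an almost one-to-one extension, a weakly mixing RIC extension of a point-distal system, and that the point is distal exactly when this extension is trivial. Thus weak mixing accounts for every counterexample to a question of Auslander and Furstenberg. The theorem extends the Veech--Ellis structure theorem, does not assume minimality, and becomes an equivalence when recurrence is tested against PI systems only. As a corollary we identify the transitive systems which are disjoint from all minimal PI systems. We also construct a minimal system whose weakly product recurrent points form a nonempty meager set.
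\end{abstract}


\maketitle

Throughout, a {\em system} is a compact metric space with a homeomorphism, always called $T$. We write $N(x,U)=\{n\in\Z: T^nx\in U\}$. A point is {\em recurrent} if it returns to each of its neighborhoods at some nonzero time, and {\em transitive} if its orbit is dense. For general background see \cite{F2} and \cite{G}.

By a theorem of Furstenberg \cite[Theorem 9.11]{F2}, the points $x$ for which $(x,y)$ is recurrent whenever $y$ is recurrent are the distal points. Auslander and Furstenberg \cite{AF} asked whether minimal points $y$ suffice for this test. A point which passes the restricted test is called {\em weakly product recurrent}. Haddad and Ott \cite{HO} showed that the transitive points of a mixing subshift of finite type pass it, and they asked whether a minimal point which passes it must be distal. Further nondistal examples were found by Oprocha \cite{O} and by Oprocha and Zhang \cite{OZ}. Finally Glasner and Weiss \cite{GW} produced minimal ones, using doubly minimal systems.

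All of these examples rest on weak mixing. Much less is known about necessary conditions. Dong, Shao and Ye \cite{DSY} proved that minimal points are dense in the orbit closure of a weakly product recurrent point. The relevant sets of times have recently been described combinatorially in \cite{GL} and \cite{LY}, and \cite{Wu} treats tests of zero entropy. For a distal point, by contrast, the theorem of Veech \cite{V} and Ellis \cite{E} shows how the whole orbit closure is built. One is led to the following question.

\begin{prob}\label{prob}
What is the structure of the orbit closure of a weakly product recurrent point? Is weak mixing the only way in which such a point can fail to be distal?
\end{prob}

\vspace{.5cm}

We answer the first question with a structure theorem, and the second in the affirmative. The statement needs some terminology.

A factor map $X'\to X$ is {\em almost one-to-one} if the points which are alone in their fibers are dense in $X'$. Equivalently, no proper closed subset of $X'$ maps onto $X$. This property is stable under composition and countable inverse limits. For such a map residual sets have residual images, a residual set of points of $X$ have a single preimage, and all preimages of a transitive point are transitive.

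An extension $J\to Y$ of minimal systems is {\em proximal} if any two points in a fiber are proximal; almost one-to-one extensions are examples. It is {\em isometric} if some continuous invariant function on $J\times_YJ$ is a metric on each fiber. A minimal system is {\em strictly PI} if it is obtained from the trivial system by a countable succession of proximal extensions, isometric extensions and inverse limits. A {\em PI system} is a factor of a strictly PI system. Passing to a minimal subset of a fiber product, one sees that proximal and isometric extensions of PI systems are PI. A minimal system is {\em point-distal} if it has a distal point. By \cite{V,E} these are exactly the factors of the strictly PI systems in which all the proximal steps are almost one-to-one, and their distal points are residual.

We call $x$ {\em PI-product recurrent} if $(x,y)$ is recurrent for every point $y$ of every PI system. Every weakly product recurrent point has this property.

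Fix a minimal left ideal $M$ of $\beta\Z$ and an idempotent $u\in M$. Recall that $pw=p$ for every $p\in M$ and every idempotent $w\in M$, and that $M$ is the union of the groups $wM$. A point is minimal if and only if some idempotent of $M$ fixes it, and distal if and only if all of them do. It is always proximal to its image under an idempotent. For a nonempty set $F\subset X$ let $p\circ F$ be the image of $\ol F$ under $p$ in the hyperspace $2^X$. This is the set of limits of nets $T^{n_i}\xi_i$ with $n_i\to p$ and $\xi_i\in F$. It depends continuously on $p$, it contains $pF$, and $p\circ(q\circ F)=pq\circ F$.

Let $\pi:X\to Y$ be a factor map, where $Y$ is minimal but $X$ need not be. Choose $y_0=uy_0$ in $Y$ and put $F=u\pi^{-1}(y_0)$. We say that $\xi\in X$ is a {\em RIC point} if $\xi\in p\circ F$ for every $p\in M$ with $py_0=\pi(\xi)$. The extension is {\em RIC} (relatively incontractible) if all points are RIC points, that is, if
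$$
\pi^{-1}(py_0)=p\circ F\qquad\text{for all } p\in M.
$$
In that case $\pi$ is open and the orbit of the set $F$ is dense, so minimal points are dense in $X$. Directly from the definition, fiber products of RIC extensions of $Y$ are RIC, and so is $X\times_YJ\to J$ for every minimal extension $J$ of $Y$. We write $X^{(k)}$ for the $k$-fold fiber product of $X$ over $Y$, and call $\pi$ {\em totally weakly mixing} if every $X^{(k)}$ is transitive.

\begin{thm}\label{main}
For a transitive system $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some transitive point of $X$ is PI-product recurrent.
\item[(b)] The PI-product recurrent points are residual in $X$.
\item[(c)] There are an almost one-to-one extension $X^*\to X$, a point-distal system $Y$, and a totally weakly mixing RIC extension $\pi:X^*\to Y$.
\end{enumerate}
In particular, {\rm (c)} holds for the orbit closure of every weakly product recurrent point.

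When these conditions hold one can take $X^*\subset X\times Y$, with the coordinate projections as maps, in such a way that a transitive point $x$ is PI-product recurrent if and only if
\begin{equation}\tag{$*$}
\text{each idempotent of $M$ fixes some $y\in Y$ with $(x,y)\in X^*$.}
\end{equation}
\end{thm}

For a point $x$ with a single lift $(x,y)$, condition $(*)$ just says that $y$ is distal. The second part of Problem \ref{prob} is settled in Corollary \ref{dichotomy}. For weak product recurrence itself we obtain (c) as a necessary condition only, and Theorem \ref{meager} shows that the analogue of (a) $\Rightarrow$ (b) is then false.

\vspace{.5cm}

We begin by showing that recurrence in pairs improves itself. Without its last sentence the next lemma is a theorem of Glasscock and Le \cite{GL}, and the method of planting copies of a central word goes back to Huang and Ye \cite{HY}. We need a construction which stays within the class of PI systems.

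\begin{lem}\label{removal}
Let $V$ be a neighborhood of a point $y$ in a minimal system $Y$, and suppose that $E\subset\Z\setminus\{0\}$ is not piecewise syndetic. Then some point $y'$ of a minimal system $Y'$ has a neighborhood $V'$ with $N(y',V')\subset N(y,V)\setminus E$. If $Y$ is PI then $Y'$ can be taken to be PI.
\end{lem}

\begin{proof}
Take a ball $V_0\subset V$ around $y$ whose boundary misses the orbit of $y$, and let $\xi\in\{0,1\}^\Z$ be the indicator of $N(y,V_0)$. The orbit closure of $(y,\xi)$ has only one point above $y$, so it is an almost one-to-one extension of $Y$. Hence $\xi$ generates a minimal subshift, which is PI if $Y$ is.

We choose intervals $\{0\}=I_0\subset I_1\subset\cdots$ of lengths $\ell_0,\ell_1,\dots$. The {\em $k$-blocks} are the translates of $I_k$ by multiples of $\ell_k$. The interval $I_{k+1}$ will be a union of $k$-blocks of which $I_k$ is neither the first nor the last. Call a $k$-block {\em free} if it misses $E\cup\{0\}$, and {\em good} if it is free and $\xi$ shows the same word on it as on $I_k$. The $k$-blocks showing that word occur with bounded gaps, since $\xi$ is also a minimal point for $T^{\ell_k}$. Moreover, for every $r$, all sufficiently long intervals contain an interval of length $r$ which misses $E\cup\{0\}$. So we can make $\ell_{k+1}$ large enough that:

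(i) every $(k+1)$-block contains a good $k$-block;

(ii) any two $(k+1)$-blocks contain free $k$-blocks in the same relative position.

We assign a word $\omega(D)$ to each $k$-block $D$, by induction on $k$. Put $\omega(I_0)=1$, and $\omega(D)=0$ for the other $0$-blocks which are not good. If $k\ge1$ and $D$ is not good (for instance $D=I_k$), let $\omega(D)$ be the concatenation of the words assigned to its $(k-1)$-blocks. For every good $k$-block put $\omega(D)=\omega(I_k)$. By induction $\omega(D)\le\xi|_D$, and $\omega(D)$ vanishes on $E\cap D$. Also, for free $D$ the word $\omega(D)$ depends only on $\xi|_D$.

Define $\eta\in\{0,1\}^\Z$ by $\eta|_{I_k}=\omega(I_k)$. Then $\eta(0)=1$ and $\eta$ is supported in $N(y,V)\setminus E$. Descending from a large $I_N$, and replacing each good $j$-block that we meet by $I_j$, we obtain:

(iii) on every $k$-block the pair $(\xi,\eta)$ shows a word $(\xi|_D,\omega(D))$, where $D$ is a $k$-block which is not good.

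Let $o$ be the zero of the odometer $\varprojlim\Z/\ell_k\Z$, and let $Y'$ be the orbit closure of $y'=(\xi,o,\eta)$. By (i) and (iii), every $(k+1)$-block contains a $k$-block on which $(\xi,\eta)$ repeats its word on $I_k$. So $Y'$ is minimal. Two points of $Y'$ with the same first two coordinates have the same blocks, and by (ii) and (iii) they agree on some $k$-block inside each $(k+1)$-block. Thus $Y'$ is a proximal extension of the orbit closure of $(\xi,o)$, which is an isometric extension of that of $\xi$. Let $V'$ be the set on which the third coordinate has the value $1$ at the origin.
\end{proof}

\begin{lem}\label{dense}
Suppose that $x$ is weakly product recurrent and $y$ is minimal, or that $x$ is PI-product recurrent and $y$ lies in a PI system. Then $(x,y)$ is a limit of minimal points of its own orbit closure.
\end{lem}

\begin{proof}
Let $U\times V$ be a neighborhood of $(x,y)$, and let $E$ be the set of nonzero return times to it. If $E$ were not piecewise syndetic, Lemma \ref{removal} would give an admissible test point $y'$ with $N(x,U)\cap N(y',V')=\{0\}$. So $E$ is piecewise syndetic, and its closure contains an element $p$ of a minimal left ideal of $\beta\Z$. The point $p(x,y)$ is minimal and lies in $\ol{U\times V}$.
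\end{proof}

In the other direction, a limit of minimal points of its own orbit closure is always recurrent, because a nonrecurrent point is isolated in its orbit closure.

\vspace{.5cm}

Next we examine the RIC shadow construction of Ellis, Glasner and Shapiro \cite{EGS}, allowing the upper system to be nonminimal. Let $\pi:X\to Y$, $y_0$ and $F$ be as above. If $p\in M$, $y=py_0$, and $w\in M$ is the idempotent with $wp=p$, then
\begin{equation}\label{base}
pF=w\pi^{-1}(y)\qquad\text{and}\qquad p\circ F=w\circ w\pi^{-1}(y).
\end{equation}
Indeed, let $q$ be the inverse of $p$ in $wM$. Then $uq$ maps $w\pi^{-1}(y)$ into $F$, while $p(uq)=w$ and $(uq)p=u$. This gives the first identity, and also
$$
w\circ pF\subset p\circ F\subset p\circ uq\circ pF=w\circ pF.
$$
By \eqref{base} the notion of a RIC point does not depend on $u$ or $y_0$. Put
$$
Y^\sharp=\{p\circ F:p\in M\}\subset 2^X,\qquad
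X^\sharp=\{(\xi,K):\xi\in K\in Y^\sharp\}.
$$
The system $Y^\sharp$ is minimal, and $\theta(p\circ F)=py_0$ defines a factor map onto $Y$. This map is proximal, since by \eqref{base} the set $up\circ F$ depends only on $py_0$. The projection $X^\sharp\to Y^\sharp$ is RIC, because the pointwise image of $u\circ F$ under $u$ is $F$. Note that $\xi$ is a RIC point exactly when it belongs to every $K\in\theta^{-1}(\pi(\xi))$.

\begin{lem}\label{shadow}
If some transitive point of $X$ is a RIC point, then $Y^\sharp\to Y$ and $X^\sharp\to X$ are almost one-to-one extensions.
\end{lem}

\begin{proof}
Let $\xi$ be such a point. Its whole orbit consists of RIC points, so $X^\sharp$ projects onto $X$. The upper semicontinuous map $y\mapsto\theta^{-1}(y)$ has a point of continuity $y$. Let $K\in\theta^{-1}(y)$ and $\zeta\in\pi^{-1}(y)$. Choose $n_i$ with $T^{n_i}\xi\to\zeta$, and then $K_i\to K$ with $\theta(K_i)=\pi(T^{n_i}\xi)$. As $T^{n_i}\xi\in K_i$ we get $\zeta\in K$. Hence $K=\pi^{-1}(y)$ is the only point of $Y^\sharp$ above $y$, and $\theta$ is almost one-to-one. The points of $X^\sharp$ above the orbit of $K$ are alone in their fibers over $X$. They are dense because $X^\sharp\to Y^\sharp$ is open.
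\end{proof}

\begin{lem}\label{ric}
Let $x\in X$ be PI-product recurrent, let $Y$ be PI, and let $X'\subset X\times Y$ be closed and invariant. Then each point of the form $(x,y)$ in $X'$ is a RIC point for the projection $\pi:X'\to Y$.
\end{lem}

\begin{proof}
Form $Y^\sharp$ for $\pi$. It is PI, being a proximal extension of $Y$. Let $K\in\theta^{-1}(y)$. By Lemma \ref{dense} applied to $(x,K)$, the point $((x,y),K)$ is a limit of minimal points $(\zeta,K')$ of $X'\times_YY^\sharp$. Such a point is fixed by an idempotent $w\in M$, and we may write $K'=p\circ F$ with $wp=p$. By \eqref{base},
$$
\zeta\in w\pi^{-1}(py_0)=pF\subset K'.
$$
In the limit $(x,y)\in K$.
\end{proof}

\vspace{.5cm}

We come to the dichotomy between weak mixing and isometric factors. Let $G=uM$. The {\em Ellis group} of a minimal system with base point $y_0=uy_0$ is $A=\{g\in G:gy_0=y_0\}$. It does not change under proximal extensions. The $\tau$-closure of a set $D\subset G$ is $G\cap(u\circ D)$. The group $A$ is $\tau$-closed, and the intersection $A'$ of the $\tau$-closures of all $\tau$-neighborhoods of $u$ in $A$ is a normal subgroup of $A$. We quote the following result of \cite{EGS}; see also \cite[Chapters IX and X]{G}.

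\begin{thm}\label{egs}
Let $Q\to Y$ be a RIC extension of minimal systems with Ellis groups $H\subset A$. Then it factors through an isometric extension $Z\to Y$ with Ellis group $A'H$.
\end{thm}

In a nonminimal system an isometric factor may be defined only generically, as happens already for the eigenfunctions of Keynes and Robertson \cite{KR}. The next proposition produces such a factor in the relative setting. It is the main step of the proof.

\begin{prop}\label{key}
Let $\pi_i:X_i\to Y$, $i=1,2$, be RIC extensions, with $X_i$ transitive and $Y$ minimal. Suppose that $X_1\times_YX_2$ is not transitive. Then there are an almost one-to-one extension $Y'\to Y$, a nontrivial isometric extension $Z\to Y'$, and a closed invariant set $X^+\subset X_1\times_YZ$ which is an almost one-to-one extension of $X_1$.
\end{prop}

\begin{proof}
Put $F_i=u\pi_i^{-1}(y_0)$ and let $A$ be the Ellis group of $y_0$. Choose a nonempty open invariant set $U\subset X_1\times_YX_2$ which is not dense. For $\xi\in X_1$ write
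$$
U[\xi]=\{\eta:(\xi,\eta)\in U\},\qquad K(\xi)=\ol{U[\xi]}.
$$
Since $\pi_2$ is open, the equivariant map $K$ is lower semicontinuous, and it is nonempty at transitive points. Its points of continuity are residual.

\vspace{.3cm}

{\bf Step 1:} For some transitive point of continuity $\xi_1$, the set $K(\xi_1)$ is a minimal point of $2^{X_2}$.

By Zorn's lemma, the space $\{(\xi,p)\in X_1\times M:\pi_1(\xi)=py_0\}$ has a closed invariant subset $W$ which is minimal among those projecting onto $X_1$. Every point of $W$ above a transitive point of $X_1$ has a dense orbit in $W$. The closure of the set of minimal points of $W$ projects onto $X_1$, so minimal points are dense in $W$. Define
$$
B=\{\eta\in F_2:(\xi,p\eta)\in U\text{ for some }(\xi,p)\in W\}.
$$
For fixed $\eta$ the set $W_\eta=\{(\xi,p)\in W:(\xi,p\eta)\in U\}$ is open and invariant. Hence
\begin{equation}\label{B}
B=\{\eta\in F_2:p\eta\in U[\xi]\}\quad\text{if $(\xi,p)\in W$ and $\xi$ is transitive.}
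\end{equation}

If $\emptyset\ne D\subset F_2$, then $pD$ is dense in $p\circ D$ for a residual set of $p\in M$. To see this let $O\subset X_2$ be open. The set $\{p:pD\cap O\ne\emptyset\}$ is open. It is dense in the open set $\{p:(p\circ D)\cap O\neq\emptyset\}$, because $n_i\to p$ implies $T^{n_i}u\to p$, while $(T^{n_i}u)D=T^{n_i}D$. Now let $O$ run through a countable base.

Residual subsets of $X_1$ and of $M$ pull back to residual subsets of $W$. For $X_1$, pass to an invariant $G_\del$ subset consisting of transitive points; its preimage contains a dense orbit. For $M$, use the density of minimal points in $W$ and the fact that factor maps of minimal flows pull back dense open sets to dense open sets. We can therefore choose $(\xi_1,p_1)\in W$ such that $\xi_1$ is a transitive point of continuity of $K$ and $p_1F_2$ is dense in $p_1\circ F_2=\pi_2^{-1}(p_1y_0)$. By \eqref{B} this shows that $B\neq\emptyset$, and we may also require that $p_1B$ be dense in $p_1\circ B$. Since $U[\xi_1]$ is open in its fiber, \eqref{B} gives
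$$
K(\xi_1)=\ol{p_1F_2\cap U[\xi_1]}=\ol{p_1B}=p_1\circ B.
$$
So $K(\xi_1)$ lies in the minimal system $Q=\{p\circ B:p\in M\}$. This system has the factor map $\sigma(p\circ B)=py_0$ onto $Y$. Let $H\subset A$ be the Ellis group of $u\circ B$.

\vspace{.3cm}

{\bf Step 2:} $A'\subset H$.

Let $\eta\in B$. The nonempty open invariant set $W_\eta$ contains a minimal set, and hence a point $(\xi,u)$ with $\xi=u\xi$. Put
$$
V=\{a\in A:(\xi,a\eta)\in U\}.
$$
Then $u\in V$ and $V\eta\subset B$. Moreover $V$ is $\tau$-open in $A$. Indeed, suppose that $a\in A$ is the limit of $T^{n_i}a_i$, with $n_i\to u$ and $a_i\in A\setminus V$. Then $T^{n_i}(\xi,a_i\eta)\to(\xi,a\eta)$, so $(\xi,a\eta)\notin U$. It follows that $A'\subset u\circ V$, whence $A'\eta\subset u\circ B$.

Thus for $a\in A'$ we have $B=a^{-1}(aB)\subset a^{-1}\circ B$, and therefore $a\circ B\subset u\circ B$. The same inclusion for $a^{-1}$ gives $a\circ B=u\circ B$.

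\vspace{.3cm}

{\bf Step 3:} $H\ne A$.

Let $U'$ be the complement of $\ol U$ in $X_1\times_YX_2$. Define $B'$ from $U'$ as $B$ was defined from $U$, so that \eqref{B} holds for $U'$ and $B'$. The projections of $U$ and $U'$ to $X_2$ are open and invariant, so they meet. Hence the triples $(\xi,\xi',\eta)$ with $(\xi,\eta)\in U$ and $(\xi',\eta)\in U'$ form a nonempty open invariant subset of $X_1\times_YX_1\times_YX_2$. As this fiber product is RIC over $Y$, one such triple lies in $F_1\times F_1\times F_2$.

Lifting $\xi$ and $\xi'$ to $W$ and applying $u$, we find $a,a'\in A$ with $(\xi,a),(\xi',a')\in W$. Then $b=a^{-1}\eta\in B$ and $b'=a'^{-1}\eta\in B'$, and $b'=gb$ with $g=a'^{-1}a$. If $g$ were in $H$ we would have $b'\in u\circ B$, and so $p_1b'\in p_1\circ B=K(\xi_1)$. But \eqref{B} gives $p_1b'\in U'[\xi_1]$, and this set is disjoint from $K(\xi_1)$.

\vspace{.3cm}

{\bf Step 4:} Construction of $Z$.

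Let $N\subset X_1\times_YQ$ be the orbit closure of $(\xi_1,K(\xi_1))$. By continuity of $K$ at $\xi_1$ it has only one point above $\xi_1$, so $N\to X_1$ is almost one-to-one.

We claim that $K(\xi_1)$ is a RIC point for $\sigma$. Let $py_0=\pi_1(\xi_1)$. Since $\pi_1$ is RIC, $\xi_1=\lim T^{n_i}\zeta_i$ with $n_i\to p$ and $\zeta_i\in F_1$. Lifting to $N$ and applying $u$, we get $(\zeta_i,z_i)\in N$ with $z_i\in u\sigma^{-1}(y_0)$. The lift of $\xi_1$ is unique, so $T^{n_i}z_i\to K(\xi_1)$. This proves the claim.

Lemma \ref{shadow}, applied to $\sigma$, gives almost one-to-one extensions $Y'\to Y$ and $Q'\to Q$ such that $Q'\subset Q\times_YY'$ and $Q'\to Y'$ is RIC. The Ellis groups of $Q'$ and $Y'$ are again $H$ and $A$. By Theorem \ref{egs} and Steps 2 and 3, the map $Q'\to Y'$ factors through a nontrivial isometric extension $Z\to Y'$.

Since $\pi_1$ is open, there is a transitive $\xi\in X_1$ which has a single lift to $N$ and for which $\pi_1(\xi)$ has a single lift to $Y'$. Then $\xi$ has a single lift to $N\times_QQ'$. Let $X^+$ be the orbit closure of the image of this lift in $X_1\times_YZ$. It has only one point above $\xi$, as required.
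\end{proof}

\vspace{.5cm}

For the converse part of Theorem \ref{main} we use a relative disjointness property. Over the trivial base it is due to Dong, Shao and Ye \cite{DSY}.

\begin{lem}\label{disj}
Let $\pi:X\to Y$ be a RIC extension of a minimal system, and let $J\to Y$ be a minimal extension. Assume that either
\begin{enumerate}
\item[(i)] $J\to Y$ is proximal, or
\item[(ii)] $\pi$ is totally weakly mixing and $J\subset Y\times Y'$, with $Y'$ strictly PI.
\end{enumerate}
Then no proper closed invariant subset of $X\times_YJ$ projects onto $X$.
\end{lem}

\begin{proof}
(i) Exactly one point $j_0$ above $y_0$ is fixed by $u$. A closed invariant set which projects onto $X$ is mapped into itself by $u$, so it contains $F\times\{j_0\}$. The orbit of this set is dense, since $X\times_YJ\to J$ is RIC.

(ii) Let $(Y'_\al)$ be a tower defining $Y'$, and let $J_\al$ be the image of $J$ in $Y\times Y'_\al$. Then $J_0=Y$, and each map $J_{\al+1}\to J_\al$ is proximal or isometric. We show by induction on $\al$ that, for all $k$, no proper closed invariant subset of $X^{(k)}\times_YJ_\al$ projects onto $X^{(k)}$. This statement implies that $X^{(k)}\times_YJ_\al$ is transitive. Limit steps are immediate, and proximal steps follow from (i).

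At an isometric step put $P=X^{(k)}\times_YJ_\al$, and let $C\subset P\times_{J_\al}J_{\al+1}$ be a closed invariant set projecting onto $X^{(k)}$. By the inductive hypothesis $C$ projects onto $P$, and $P\times_{J_\al}P=X^{(2k)}\times_YJ_\al$ has a transitive point $(\xi_1,\xi_2)$. For each $\xi\in P$ in the same fiber choose $p\in\beta\Z$ with $p(\xi_1,\xi_2)=(\xi_1,\xi)$. This $p$ acts isometrically on the corresponding compact fiber of $J_{\al+1}$. It maps the section $C[\xi_1]$ into itself, hence onto itself, and it maps $C[\xi_2]$ into $C[\xi]$.

Taking $\xi=\xi_1$ we get $C[\xi_2]\subset C[\xi_1]$, and by symmetry these two sets are equal. Therefore $C[\xi_1]\subset C[\xi]$ for every $\xi$ in the fiber. So $C$ contains a whole fiber of the open map $P\times_{J_\al}J_{\al+1}\to J_{\al+1}$. Since $J_{\al+1}$ is minimal, $C$ is the whole space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
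Clearly (b) implies (a).

\vspace{.3cm}

{\bf (c) $\Rightarrow$ (b), and the sufficiency of $(*)$.}
To test a point it is enough to use points $y'$ of strictly PI systems. Let $\xi\in X^*$ be transitive, and suppose that $(\pi(\xi),y')$ is a minimal point, with orbit closure $J$. By Lemma \ref{disj}(ii) the orbit closure of $(\xi,y')$ is isomorphic to $X^*\times_YJ$, in which minimal points are dense. Hence $(\xi,y')$ is recurrent, and so is its image $(x,y')$.

If $\pi(\xi)$ is distal then $(\pi(\xi),y')$ is minimal for every $y'$. As $\pi$ is open, the transitive points $\xi$ of this kind are residual in $X^*$, and (b) follows. If $x$ is transitive and satisfies $(*)$, then for a given $y'$ we choose an idempotent fixing $y'$ and take for $\xi$ the lift $(x,y)$ provided by $(*)$.

\vspace{.3cm}

{\bf (a) $\Rightarrow$ (c).}
Let $x$ be transitive and PI-product recurrent. Suppose that $Y'$ is PI and that $X'\subset X\times Y'$ is an almost one-to-one extension of $X$. Every lift of $x$ to $X'$ is transitive, and it is a RIC point by Lemma \ref{ric}. So Lemma \ref{shadow} replaces $X'$ and $Y'$ by almost one-to-one extensions $X^\sharp$ and $Y^\sharp$ with $X^\sharp\to Y^\sharp$ RIC. We may regard $X^\sharp$ as a subset of $X\times Y^\sharp$. Call this operation {\em straightening}.

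We construct a tower of minimal systems $Y_\al$, together with compatible subsystems $X_\al\subset X\times Y_\al$ which are almost one-to-one over $X$ and RIC over $Y_\al$. For $\al=0$ straighten the map from $X$ to the trivial system. At a countable limit ordinal take the inverse limit and straighten it.

Given $X_\al\to Y_\al$, stop if this extension is totally weakly mixing. Otherwise let $k\ge1$ be the least integer for which $X_\al^{(k+1)}$ is not transitive, and apply Proposition \ref{key} to $X_\al$ and $X_\al^{(k)}$. It yields $Z\to Y'\to Y_\al$ and a set $X^+$, which we regard as a subset of $X\times Z$. Straighten $X^+\to Z$ to obtain $X_{\al+1}\to Y_{\al+1}$.

Only isometric extensions, almost one-to-one extensions and countable inverse limits are used, so every $Y_\al$ is point-distal. It remains to see that the construction stops at a countable ordinal. The sets
$$
R_\al=\{(a,b)\in X\times X:(a,y),(b,y)\in X_\al\text{ for some }y\in Y_\al\}
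$$
are closed and decreasing, so it suffices to show that $R_{\al+1}\ne R_\al$.

Suppose they are equal. Choose $a\in X$ with a single lift $(a,y')$ to $X_{\al+1}$, and let $y\in Y_\al$ be the image of $y'$. Then $(a,y)$ is the only lift of $a$ to $X_\al$. Comparing the sections of $R_{\al+1}$ and $R_\al$ at $a$, we see that $X_{\al+1}$ contains the whole fiber of $X_\al\times_{Y_\al}Y_{\al+1}$ over $y'$. This fiber product is open over the minimal system $Y_{\al+1}$, so it equals $X_{\al+1}$. Since $a$ has a single lift, $y'$ must be the only point of $Y_{\al+1}$ above $y$. But every fiber of the nontrivial isometric extension $Z\to Y'$ has at least two points, a contradiction. The last stage of the construction gives $X^*\to Y$.

\vspace{.3cm}

{\bf The necessity of $(*)$.}
Let $x$ now be any transitive PI-product recurrent point, and let $w\in M$ be an idempotent. We follow the construction and choose compatible points $y_\al=wy_\al$ with $(x,y_\al)\in X_\al$. Inverse limits cause no difficulty. When $X'\subset X\times Y'$ is straightened and $y'=wy'$ has been chosen, take a point of $Y^\sharp$ above $y'$ which is fixed by $w$. By Lemma \ref{ric} it contains $(x,y')$, so it is a valid choice.

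For the step $Z\to Y'\to Y_\al$, take $y'=wy'$ above $y_\al$. By Lemma \ref{disj}(i) the set $X^+$ projects onto $X_\al\times_{Y_\al}Y'$, so $(x,z)\in X^+$ for some $z$ above $y'$. The points $z$ and $wz$ are proximal and lie in one fiber of an isometric extension. Hence $wz=z$, and the proof is complete.
\end{proof}

\vspace{.5cm}

We can now answer the second question of Problem \ref{prob}. Following Blanchard and Huang \cite{BH}, a closed set $K$ with at least two points is {\em weakly mixing} if, whenever $U_1,\dots,U_k,V_1,\dots,V_k$ are open sets meeting $K$, there is $n\geq1$ with $K\cap U_i\cap T^{-n}V_i\ne\emptyset$ for all $i$. Such a set contains an uncountable Li--Yorke scrambled set.

\begin{cor}\label{dichotomy}
Let $x$ be weakly product recurrent, or just PI-product recurrent. Let $X$ be its orbit closure, and let $X^*\subset X\times Y$ be as in Theorem \ref{main}. The following are equivalent: $x$ is distal; $X$ is a PI system; $\pi$ is one-to-one. If these conditions fail, then
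$$
K_y=\{a\in X:(a,y)\in X^*\}
$$
is a weakly mixing set for a residual set of $y\in Y$, and these weakly mixing sets have dense union in $X$.
\end{cor}

\begin{proof}
If $x$ is distal then $X$ is PI, by the Veech--Ellis theorem. If $X$ is PI then so is $X^*$, and there is a factor map $\phi:J\to X^*$ with $J$ strictly PI. Embed $J$ in $Y\times J$ by means of $\pi\phi$. By Lemma \ref{disj}(ii) the graph of $\phi$ is all of $X^*\times_YJ$, so $\pi$ is one-to-one. Suppose finally that $\pi$ is one-to-one, and let $w\in M$ be an idempotent. With $y$ as in $(*)$, both $(x,y)$ and $(wx,y)$ lie in $X^*$. So $wx=x$, and $x$ is distal.

Now let $\pi$ fail to be one-to-one. The map $y\mapsto K_y$ is continuous and $Y$ is minimal, so every $K_y$ has at least two points. Fix sets $U_i,V_i$, $i\le k$, from a countable base of $X$, and let $O$ be the open set of those $y$ for which $K_y$ meets all of them. The $y\in O$ for which a suitable $n\ge1$ exists form an open set. This set is dense in $O$, because $(X^*)^{(k)}$ is transitive and has dense minimal points. Hence $K_y$ is weakly mixing for all $y$ outside a meager set. The union of these sets is dense because $\pi$ is open.
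\end{proof}

In particular, the questions of Auslander--Furstenberg and of Haddad--Ott have positive answers in every PI system, and in every system without an uncountable scrambled set. Another consequence concerns disjointness in the sense of \cite{F1}. Huang and Ye \cite{HY} showed that a transitive system disjoint from all minimal systems is weakly mixing and has dense minimal points. It turns out that these two properties describe disjointness from PI systems exactly.

\begin{cor}
A transitive system is disjoint from all minimal PI systems if and only if it is weakly mixing and its minimal points are dense.
\end{cor}

\begin{proof}
Sufficiency is proved in \cite{DSY}. For necessity let $x\in X$ be transitive, and let $y'$ lie in an infinite PI system $Y'$. The orbit closure of $(x,y')$ is $X\times Y'$, which has no isolated points, so $(x,y')$ is recurrent. Every PI system is a factor of an infinite one, hence $x$ is PI-product recurrent. Disjointness forces $X^*=X\times Y$ in Theorem \ref{main}, and since $X^*\to X$ is almost one-to-one, $Y$ is trivial. Thus the map from $X$ to the trivial system is RIC and totally weakly mixing.
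\end{proof}

\vspace{.5cm}

Ellis showed that one distal point in a minimal system forces a residual set of them, and Theorem \ref{main} gives the same for PI-product recurrence. Weak product recurrence, which lies between these two properties, behaves differently.

\begin{thm}\label{meager}
There is a minimal system in which the set of weakly product recurrent points is nonempty and meager.
\end{thm}

\begin{proof}
Let $\Sigma_n=\F_2^{2^n}$. Write $\Sigma_{n+1}=\Sigma_n\times\Sigma_n$, and identify $\Sigma_n$ with $\Sigma_n\times\{0\}$. Let $\mathcal C_n$ be the set of maps $\Sigma_{n+1}\to\Sigma_n$ of the form
$$
c(g,v)=a+g+\La v,
$$
where $a\in\Sigma_n$ and $\La$ is a diagonal matrix over $\F_2$. Choose a word $c_{n,0},\dots,c_{n,L_n-1}$ over $\mathcal C_n$ which contains every word of length two. Put $\ell_0=1$, $\ell_{n+1}=\ell_nL_n$ and $\Omega=\varprojlim\Z/\ell_n\Z$.

A point $o\in\Omega$ divides $\Z$ into {\em $n$-blocks}, the intervals on which $o+t$ runs from $0$ to $\ell_n-1$ modulo $\ell_n$. The block containing $0$ is called {\em central}. Let $j_n$ be the position of the central $n$-block within its $(n+1)$-block, and let $\La_n(o)$ be the matrix of $c_{n,j_n}$.

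A point of $X$ consists of some $o\in\Omega$ and an assignment of a symbol of $\Sigma_n$ to each $n$-block, for all $n$. The rule is that if an $(n+1)$-block carries $e$, then its $j$-th $n$-block carries $c_{n,j}(e)$. With the shift, $X$ is a subsystem of $\Omega\times\prod_n\Sigma_n^\Z$. Every pair of symbols occurs on two adjacent $n$-blocks inside each $(n+1)$-block, so $X$ is minimal.

If $o\notin\Z$ the central blocks exhaust $\Z$, and a point above $o$ amounts to a sequence of central symbols $e_n$ with $c_{n,j_n}(e_{n+1})=e_n$. For $h\in\Sigma_k$, adding $h$ to all symbols of level at least $k$ and recomputing the lower levels defines an automorphism $S_h$ of $X$.

\vspace{.3cm}

{\bf Case 1:} $x$ lies above a point $o\notin\Z$ with $\La_n(o)=0$ for all $n$.

Such $o$ exist, since every letter of $\mathcal C_n$ occurs in an interior position of the chosen word. We show that $x$ is weakly product recurrent. Let $y$ be a minimal point, let $w\in M$ be an idempotent fixing it, and put $x'=wx$. Then $x'$ lies above $o$ and is proximal to $x$, and $(x',y)$ is a minimal point. Let $\del_n\in\Sigma_n$ be the difference of the central symbols of $x$ and $x'$. Since $\La_n(o)=0$, the vector $\del_n$ is the first half of $\del_{n+1}$.

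Let $P_n\subset\Sigma_n$ be the set of differences between the symbols of $x$ and $x'$ on all $n$-blocks. The differences found inside the central $N$-block are the images of $\del_N$ under all compositions of maps $(g,v)\mapsto g+\La v$. The $i$-th coordinate of such an image involves only the diagonal entries with index congruent to $i$ modulo $2^n$. So these images form a product of $2^n$ subsets of $\F_2$. They increase with $N$, hence $P_n$ is a product set as well. It contains $\del_n$, and by proximality it contains $0$. Therefore it contains $\del_k$ for each $k\le n$, as this vector arises from $\del_n$ by replacing some coordinates with zeros.

Letting $n\to\infty$, we see that the orbit closure of $(x,x')$ contains a point $(S_{\del_k}z,z)$. We now argue as in \cite{GW}. The orbit closure of $(x,x',y)$ contains a point $(S_{\del_k}z,z,y'')$, where $(z,y'')$ belongs to the minimal orbit closure of $(x',y)$. It therefore contains the minimal point $(S_{\del_k}x',x',y)$. Finally $S_{\del_k}x'\to x$, because these two points have the same central symbol of level $k$. So $(x,y)$ is a limit of minimal points of its own orbit closure, and it is recurrent.

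\vspace{.3cm}

{\bf Case 2:} $x$ lies above a point $o\notin\Z$ with $\La_n(o)=I$ for infinitely many $n$.

These points $x$ form a residual set. Define basis vectors $\del_n\in\Sigma_n$ by $\del_0=1$ and
$$
\del_{n+1}=(0,\del_n)\ \text{ if }\La_n(o)=I,\qquad
\del_{n+1}=(\del_n,0)\ \text{ otherwise}.
$$
Adding $\del_n$ to the central symbols of $x$ gives a point $x'\neq x$ of $X$. Each map $(g,v)\mapsto g+\La v$ sends $\del_{n+1}$ to $\del_n$ or to $0$. Hence on every $n$-block the symbols of $x$ and $x'$ differ by $\del_n$ or by $0$. If $\La_n(o)=I$, it follows that every $(n+1)$-block contains an $n$-block on which they agree.

Thus all pairs in the orbit closure of $(x,x')$ are proximal, and its minimal points lie on the diagonal. As $x'$ is a minimal point and $x'\ne x$, Lemma \ref{dense} shows that $x$ is not weakly product recurrent.
\end{proof}

\end{document}
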